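\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\SLP}{\operatorname{SL}_{\calP}}
\newcommand{\GLP}{\operatorname{GL}^1_{\calP}}
\newcommand{\Prime}{\operatorname{Prime}_\gamma}
\newcommand{\FK}{\operatorname{FK}^+_{\mathcal{R}}}
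\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Meq}{\sim_{M\!E}}
\newcommand{\Ceq}{\sim_{C\!E}}
\newcommand{\mv}[1]{\textup{\texttt{(#1)}}}

\title[A short proof of geometric classification]
{A short proof of the geometric classification of $C^*$-algebras of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Eilers, Restorff, Ruiz and S\o rensen that, for
finite graphs with Condition (H), Cuntz move equivalence, stable isomorphism
of the graph $C^*$-algebras, and isomorphism of ordered reduced filtered
$K$-theory are the same relation.

We give a short proof in which the passage from $K$-theory to moves is
elementary linear algebra over $\Z$. It uses neither Boyle's factorization
theorem nor the lifting theorem of Boyle and Huang. The main device attaches
a move equivalence class of graphs to a block matrix which may have negative
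entries. We also include a brief proof that the Cuntz splice of a finite
graph preserves stable isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Cuntz-Krieger algebras have from the start been classified by way of symbolic
dynamics. R\o rdam's theorem on the simple ones (\cite{Ror}) rests on Franks'
work on flow equivalence (\cite{Fra}), and Restorff's theorem on those with
finitely many ideals (\cite{Res}) rests on that of Boyle and Huang
(\cite{Boy}, \cite{BH}). Eilers, Restorff, Ruiz and S\o rensen carried this
approach over to finite graphs whose $C^*$-algebras may have infinitely many
ideals. Their main result, \cite[Theorem~6.1]{ERRS}, says that under a
condition called (H), two graphs with the same ordered reduced filtered
$K$-theory are connected by a finite sequence of moves, each of which
preserves the stabilized $C^*$-algebra. In this paper we reprove that result
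in full, as Theorem~\ref{main}.

The proof in \cite{ERRS} depends on three substantial theorems. That of Boyle
and Huang (\cite[Theorem~4.5]{BH}) lifts an isomorphism of $K$-theory to an
equivalence of block matrices. That of Boyle (\cite[Theorem~4.4]{Boy})
factors an equivalence with determinants one into elementary steps, all
passing through positive matrices. The third is the invariance of the Cuntz
splice (\cite{Splice}). The later classification of all unital graph
$C^*$-algebras (\cite{Complete}) extends the same machinery. We replace the
three theorems by the following arguments.

First, and most importantly, we do not try to keep matrices positive while
row and column operations are applied to them. We border a block matrix $M$
with one diagonal entry $1$ for each purely infinite component, and consider
the double coset of the bordered matrix under two groups of unitriangular
matrices. This coset always contains the matrix of a graph, and the graph is
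unique up to moves because every unitriangular matrix is a quotient of two
nonnegative ones. Elementary operations on $M$ normalize both groups, so they
do not change the resulting class of graphs.

Second, we lift an isomorphism of $K$-theory only to a chain map, which
amounts to choosing representatives on a basis. The chain map becomes an
equivalence once the matrices are enlarged, and the enlargement is effected
by moves.

Third, we compare the graphs obtained by splicing once and twice directly
through their universal properties. Beyond standard facts about graph
$C^*$-algebras, this needs only R\o rdam's isomorphism
$\Otwo\cong\mathcal{O}_{2_-}$ and Voiculescu's theorem.

The theorems of Boyle and of Boyle and Huang say more than we prove here,
since they keep the size of the matrices fixed and keep track of the given
equivalence or isomorphism. The classification does not require this.

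Several ingredients are borrowed. The row and column additions of
Section~\ref{general} go back to \cite{Fra}, and we argue as in \cite{Sor}
and \cite{Splice}. Making one row positive and spreading it by additions is
a step in the proof of the factorization theorem (\cite{Boy},
\cite{Complete}). Correcting determinants by Cuntz splices follows
\cite{Cun86} and \cite{Res}. Lemma~\ref{fitting} is a block form of a
classical argument of Fitting (\cite{Fit}), which Boyle has applied to shift
equivalence in \cite{Boy24}. Comparing one splice with two is Cuntz' idea
(\cite{Cun86}, \cite{Ror}), and we use the same small graphs as
\cite{Splice}. The implication from stable isomorphism to $K$-theory, and the
sign argument which uses Condition (H), are those of \cite{ERRS}. All of
this is proved below. Apart from textbook material, the results used without
proof are stated as Facts~\ref{moves}, \ref{structure} and~\ref{otwo}.

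Sections~\ref{general} and~\ref{specific} fix notation and translate the
invariant into matrices. Section~\ref{classmoves} turns matrix equivalences
into moves, and Section~\ref{classalg} contains the classification.

\section{General preliminaries}\label{general}

\subsection{Graphs and their matrices}
All graphs are finite, and our conventions are those of \cite{ERRS}. A vertex
is a \emph{sink} if it emits no edge and is \emph{regular} otherwise. A
\emph{loop} is an edge from a vertex to itself, and a \emph{return path} at
$v$ is a nonempty path from $v$ to $v$ which does not visit $v$ in between.
The algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$
and partial isometries $s_e$ with $s_e^*s_e=p_{r(e)}$ and, for regular $v$,
$p_v=\sum_{s(e)=v}s_es_e^*$.

We write $\Bsf_E$ for the adjacency matrix of $E$ minus the identity,
\emph{with the rows of the sinks deleted}. Vectors are rows, matrices act on
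the right, and $e_v$ and $e_{uv}$ denote standard basis vectors and matrix
units. We call $E$ \emph{looped} if every regular vertex supports a loop,
that is, if $\Bsf_E\geq0$.

\begin{definition}
A \emph{component} of $E$ is either a sink or a maximal set of vertices any
two of which, equal or not, are joined in both directions by nonempty paths.
A component of the second kind is \emph{cyclic} if its vertices support
exactly one return path, and \emph{hot} if they support at least two. Sinks
and cyclic components are called \emph{cold}. The components form a poset
$\Gamma_E$, where $i\geq j$ if there is a path from $i$ to $j$. We say that
$i$ \emph{covers} $j$ if $i>j$ and nothing lies strictly between them.

The graph satisfies \emph{Condition (H)} if each cyclic component is either
minimal or covers a cold component.
\end{definition}

\begin{remark}
In \cite{ERRS} the condition is first phrased with vertices: if $v$ has a
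unique return path and this path has an exit, then $v$ leads to a vertex $w$
in a cold component, and no path from $v$ to $w$ meets a hot component. Here
$w$ is meant to lie off the return path of $v$, as the reformulation by
components given there shows. The two forms agree, since the component of $v$
covers some component lying on a path from $v$ to $w$.
\end{remark}

\subsection{Moves on graphs}
We use the following moves.
\begin{itemize}
\item[\mv{S}] Delete a regular source and the edges it emits.
\item[\mv{R}] Let $w$ emit a single edge $f$, which is not a loop, and
receive edges from exactly one vertex. Delete $w$ and $f$, and redirect the
edges entering $w$ to $r(f)$.
\item[\mv{O}] Partition the edges leaving a regular vertex $w$ into nonempty
sets. Replace $w$ by one vertex for each set, emitting the edges of that set,
and replace each edge entering $w$ by one copy entering each new vertex.
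\item[\mv{I}] Do the same with directions reversed, at a regular vertex which
is not a source.
\item[\mv{C}] (Cuntz splice.) At a vertex $v$ of a hot component, add
vertices $u_1,u_2$ with one loop each, and one edge in each direction between
$v$ and $u_1$ and between $u_1$ and $u_2$.
\end{itemize}
Graph isomorphism and the first four moves generate \emph{move equivalence},
$\Meq$. Including \mv{C} gives \emph{Cuntz move equivalence}, $\Ceq$.

\begin{fact}[{\cite{BP}, \cite[Section~3]{Sor}}]\label{moves}
If $E\Meq F$, then $C^*(E)\otimes\K\cong C^*(F)\otimes\K$.
\end{fact}

\subsection{Derived moves}
To \emph{collapse} a regular vertex $w$ without a loop is to delete it and
replace each path of length two through $w$ by an edge. This is a move
equivalence. For a source it is \mv{S}. Otherwise, use \mv{O} and then \mv{I}
to split $w$ into vertices emitting and receiving one edge each, and remove
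these by \mv{R}. In particular, subdividing an edge is a move equivalence.

A collapse preserves the sinks and the paths between the remaining vertices,
and every cycle has a vertex other than $w$. Hence it preserves $\Gamma_E$,
the type of each component, and Condition (H). Collapsing as long as possible
turns any graph into a looped one.

\begin{lemma}\label{add}
Let $u\neq v$ be vertices of $E$. Each of the following operations on
$\Bsf_E$ gives the matrix of a graph which is move equivalent to $E$.
\begin{enumerate}[(i)]
\item Adding row $v$ to row $u$, if there is an edge $u\to v$ and a loop at
$v$.
\item Adding column $u$ to column $v$, if there is an edge $u\to v$ and a
loop at $u$.
\item Either addition (the first for regular $v$), if $E$ is looped and there
is a path from $u$ to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an edge $u\to v$. For (i), apply \mv{I} at $v$, separating $f$
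from the other incoming edges, and collapse the vertex receiving $f$. This
replaces $f$ by copies, starting at $u$, of the edges leaving $v$, which is
the stated addition. For (ii), apply \mv{O} at $u$, separating $f$ from the
other outgoing edges, and collapse the vertex emitting $f$. This replaces $f$
by copies, ending at $v$, of the edges entering $u$.

For (iii), let $u=u_0,\dots,u_n=v$ be a shortest path and let $B'\geq\Bsf_E$
be the result of the row addition. By (i) we may add rows $u_1,\dots,u_n$, in
this order, to row $u$ of $\Bsf_E$, and rows $u_1,\dots,u_{n-1}$ to row $u$
of $B'$. The results coincide. For the column addition, use (ii) in the same
way, adding columns $u_{n-1},\dots,u_0$, respectively $u_{n-1},\dots,u_1$, to
column $v$.
\end{proof}

\subsection{Reduced filtered \texorpdfstring{$K$}{K}-theory}
Let $\A=C^*(E)$. The space $X=\Prime(\A)$ consists of the proper gauge
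invariant ideals which are prime among the gauge invariant ideals, with the
hull-kernel topology. An open set $O$ determines the ideal
$\A(O)=\bigcap_{\mathfrak p\notin O}\mathfrak p$, and
$\A(O\setminus O')=\A(O)/\A(O')$ for open $O'\subseteq O$. For $x\in X$, let
$S_x$ be the smallest open set containing $x$, and put
$R_x=S_x\setminus\{x\}$. The invariant $\FK(X;\A)$ consists of the sequences
\begin{equation}\label{seq}
K_1(\A(\{x\}))\xrightarrow{\ \partial\ }K_0(\A(R_x))\longrightarrow
K_0(\A(S_x))\longrightarrow K_0(\A(\{x\}))
\end{equation}
and the maps $K_0(\A(S_y))\to K_0(\A(R_x))$, where $S_y$ is maximal among the
sets $S_z\subsetneq S_x$. An isomorphism of invariants is a family of group
isomorphisms, indexed by the degree and the subset of $X$, which commute with
these maps and are order isomorphisms on $K_0$. (In \cite{ERRS} the maps are
omitted when $R_x=\emptyset$, respectively $S_y=R_x$. They are then zero or
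the identity, and impose no condition.)

Recall that a set $H$ of vertices is \emph{hereditary} if no edge leaves it,
and \emph{saturated} if it contains each regular vertex all of whose edges
end in $H$.

\begin{fact}\label{structure}
Let $E$ be a finite graph.
\begin{enumerate}[(i)]
\item \textup{(\cite[Theorem~4.1]{BPRS})} Sending $H$ to the ideal $\J_H$
generated by $\{p_v\mid v\in H\}$ is a lattice isomorphism from the saturated
hereditary sets to the gauge invariant ideals. The algebra of the subgraph on
$H$ is a full corner of $\J_H$, and $C^*(E)/\J_H$ is the algebra of the
subgraph on the complement of $H$.
\item \textup{(\cite[Theorems~3.5 and~7.1]{AMP})} Every projection in
$C^*(E)\otimes\K$ is equivalent to a finite direct sum of vertex projections.
\item \textup{(\cite[Theorem~4.1]{CET})} We have
$K_0(C^*(E))\cong\cok\Bsf_E$, with $[p_v]\mapsto[e_v]$, and
$K_1(C^*(E))\cong\ker\Bsf_E$. Under these identifications for the two
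subgraphs in (i), the index map $K_1(C^*(E)/\J_H)\to K_0(\J_H)$ is
$x\mapsto[x\Bsf_E]$, where $x$ is extended by zero.
\end{enumerate}
\end{fact}

\section{Specific preliminaries}\label{specific}

\subsection{Block matrices and equivalences}
Fix a finite poset $\calP$ whose elements are labelled hot, cyclic or sink,
the sinks being minimal. We consider integer matrices in which each row or
column index $u$ lies over an element $[u]$ of $\calP$, the indices over each
element being numbered. The blocks of such a matrix $M$ are written
$M\{i,j\}$, and $M\{i\}=M\{i,i\}$. They may be empty. We call $M$ a
\emph{$\calP$-matrix} if $M\{i,j\}\neq0$ implies $i\geq j$. For
$\calP$-matrices we have $(MN)\{i\}=M\{i\}N\{i\}$, and $M$ has a
$\calP$-matrix as inverse precisely when all $M\{i\}$ are invertible over
$\Z$.

We write $U\in\GLP$ if $U$ is invertible in this sense and $U\{i\}$ is an
identity matrix for all cold $i$. We write $U\in\SLP$ if $U$ is a
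$\calP$-matrix with $\det U\{i\}=1$ for all $i$, and $M\approx M'$ if
$UMV=M'$ for some $U,V\in\SLP$. By row reduction, first inside the diagonal
blocks and then outside them, the group $\SLP$ is generated by the
\emph{elementary} matrices $I+e_{uv}$ with $u\neq v$ and $[u]\geq[v]$.

In a direct sum $M\oplus C$, the indices of $C$ will always lie over hot
elements and be numbered last. Note that $M\approx M'$ implies
$M\oplus C\approx M'\oplus C$.

\subsection{Block structure for graphs}
A \emph{graph over $\calP$} is a looped graph $E$ with a label preserving
identification $\Gamma_E=\calP$ and a numbering of each component. Every
vertex then lies in a component, and $\Bsf_E$ is a nonnegative
$\calP$-matrix. A hot diagonal block has no zero column, and
$\Bsf_E\{i,j\}\neq0$ when $i$ covers $j$. By Lemma~\ref{add}(iii),
\begin{equation}\label{legal}
\parbox{0.85\textwidth}{multiplying $\Bsf_E$ on either side by an elementary
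matrix gives the matrix of a graph over $\calP$ which is move equivalent to
$E$.}
\end{equation}

\begin{definition}
A $\calP$-matrix $M$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $M\{i\}$ is square and nonempty for hot $i$, is the $1\times1$ zero
matrix for cyclic $i$, and has size $0\times1$ for a sink $i$, and
\item $M\{i,j\}>0$ whenever $i$ covers $j$ and both are cold.
\end{enumerate}
\end{definition}

The matrix of a graph over $\calP$ is admissible. If $M$ is admissible, $i$
covers $j$ and both are cold, then for any $\calP$-matrices $U$ and $V$,
\begin{equation}\label{cover}
(UMV)\{i,j\}=U\{i\}\,M\{i,j\}\,V\{j\},
\end{equation}
because the other terms of the product contain $M\{i\}$ or $M\{j\}$. Hence
$\approx$ preserves admissibility.

Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $E$ is
a graph over $\calP$, then so is its Cuntz splice $E_C$ at a vertex $v$.
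Subtracting row $u_2$ from row $v$ and column $u_2$ from column $v$ shows
that
\begin{equation}\label{splicematrix}
\Bsf_{E_C}\approx\Bsf_E\oplus J,\qquad\text{with $J$ lying over $[v]$.}
\end{equation}

\subsection{The invariant in terms of matrices}\label{dictionary}
Let $E$ be a graph over $\calP$ and put $B=\Bsf_E$. As $E$ is looped, all
hereditary sets are saturated, so the gauge invariant ideals $\J_Y$
correspond to the downward closed sets $Y\subseteq\calP$. Let
$\mathfrak p_i$ be the ideal of $\{j\mid j\not\geq i\}$. Then
$\J_Y\subseteq\mathfrak p_i$ if and only if $i\notin Y$, and
$\J_Y=\bigcap_{i\notin Y}\mathfrak p_i$. It follows that the
$\mathfrak p_i$ are exactly the primes, and that $i\mapsto\mathfrak p_i$
identifies $\Prime(C^*(E))$ with $\calP$, the open sets being the downward
closed ones and $C^*(E)(Y)=\J_Y$.

By Fact~\ref{structure}, the sequence \eqref{seq} becomes
\[
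K_1(i)\xrightarrow{\ x\mapsto[xB]\ }K_0({<}i)\longrightarrow
K_0({\leq}i)\longrightarrow K_0(i).
\]
Here $K_1(i)=\ker B\{i\}$, each $K_0$-group is the cokernel of the
restriction of $B$ to the indicated subset of $\calP$, and the maps between
$K_0$-groups are induced by inclusion or projection of coordinates.

The positive cone of $K_0(i)$ is generated by the classes $[e_v]$. For hot
$i$ it is the whole group, since the sum of the rows of $B\{i\}$ is a
relation with all coefficients positive. For cold $i$ we have $K_0(i)=\Z$
with the usual order, and $K_1(i)$ is $\Z$ or $0$ according as $i$ is cyclic
or a sink. Thus the invariant determines the labels.

\section{Classifying move equivalence}\label{classmoves}

\subsection{The graphs associated with an admissible matrix}
We need a concrete case of the existence of common multiples in nilpotent
groups.

\begin{lemma}\label{fractions}
Let $\succ$ be a strict partial order on a finite set. Let $\mathcal G$ be
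the group of integer matrices $I+\sum_{u\succ v}c_{uv}e_{uv}$, and let
$\mathcal G_+$ be the monoid generated by the $I+e_{uv}$ with $u\succ v$. For
each $G\in\mathcal G$ there are $S,S'\in\mathcal G_+$ with
$SG,GS'\in\mathcal G_+$.
\end{lemma}

\begin{proof}
Go through the rows of $G$, treating $u$ after all $v\prec u$. The rows
$v\prec u$ are by then nonnegative, so adding large multiples of them makes
row $u$ nonnegative. This gives $S\in\mathcal G_+$ with $SG\geq0$. Go through
the rows again in the same order. The rows $v\prec u$ are by then standard
basis vectors, so subtracting nonnegative multiples of them turns row $u$
into $e_u$. Hence $SG\in\mathcal G_+$. Transposing and reversing the order
gives $S'$.
\end{proof}

For an admissible matrix $M$, let $M^+=M\oplus I$, where $I$ has exactly one
index $z_i$ over each hot $i$. We call the $z_i$ \emph{pivots}. Order the row
indices and the column indices of $M^+$ by
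\begin{align*}
u\succ_{\mathrm{row}}v&\iff [u]>[v]\ \text{ or }\ u\neq v=z_{[u]},\\
u\succ_{\mathrm{col}}v&\iff [u]>[v]\ \text{ or }\ v\neq u=z_{[v]},
\end{align*}
and let $\calL$ and $\calR$ be the corresponding groups from
Lemma~\ref{fractions}. In other words, they consist of the matrices in $\GLP$
whose hot diagonal blocks, with the pivot last, have the form
\begin{equation}\label{shape}
\begin{pmatrix}I&*\\0&1\end{pmatrix},\qquad\text{respectively}\qquad
\begin{pmatrix}I&0\\ *&1\end{pmatrix}.
\end{equation}

\begin{proposition}\label{coset}
Let $M$ be admissible.
\begin{enumerate}[(i)]
\item There is a graph $E$ over $\calP$ with $\Bsf_E\in\calL M^+\calR$.
\item All such graphs lie in one move equivalence class, denoted
$\langle M\rangle$.
\item If $M\approx M'$, then $\langle M\rangle=\langle M'\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Call row $u$ \emph{good} if its entry at $v$ is positive whenever
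$[v]\leq[u]$, except that the diagonal entry is zero when $[u]$ is cyclic. A
matrix in $\calL M^+\calR$ with only good rows is the matrix of a graph over
$\calP$.

Let $R\in\calR$ have as row $z_i$ the indicator vector of
$\{v\mid[v]\leq i\}$, and agree with $I$ in the other rows. Then $M^+R$ has
the same pivot rows as $R$, so these are good, and its other rows are those
of $M^+$. Go through these other rows, treating $u$ after all
$w\prec_{\mathrm{row}}u$, and add to row $u$ a large multiple of each such
row $w$, which is by then good. No entry decreases, and cyclic diagonal
entries remain zero. Every other entry $(u,v)$ with $[v]\leq[u]$ becomes
positive:
\begin{itemize}
\item if $[u]$ is hot, because of the row $z_{[u]}$;
\item if $[v]$ is hot, because of the row $z_{[v]}$;
\item if $[u]>k>[v]$ for some $k$, because of any row over $k$ (note that $k$
is not a sink).
\end{itemize}
In the remaining case $[u]$ covers $[v]$ and both are cold, so the entry was
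positive from the start.

(ii): Suppose that $\Bsf_F=L\Bsf_ER$ with $L\in\calL$ and $R\in\calR$. By
Lemma~\ref{fractions} there are $S\in\calL_+$ and $S'\in\calR_+$ with
$SL\in\calL_+$ and $RS'\in\calR_+$. Then
\[
S\,\Bsf_F\,S'=(SL)\,\Bsf_E\,(RS'),
\]
and by \eqref{legal} this is the matrix of a graph move equivalent to both
$F$ and $E$.

(iii): Since the elementary matrices generate $\SLP$ and $\approx$ preserves
admissibility, it suffices to show that
$\langle WM\rangle=\langle M\rangle$ and $\langle MW\rangle=\langle M\rangle$
for all admissible $M$ and all elementary $W$ of the appropriate size. (For
$W^{-1}$, apply this to $W^{-1}M$ or $MW^{-1}$.) Choose $\Bsf_E=LM^+R$ as in
(i). The elementary matrix $W^+=W\oplus I$ normalizes $\calL$ by
\eqref{shape}, so
\[
W^+\Bsf_E=\bigl(W^+L(W^+)^{-1}\bigr)(WM)^+R\in\calL(WM)^+\calR.
\]
By \eqref{legal}, the left hand side is the matrix of a graph over $\calP$
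move equivalent to $E$. Hence $\langle WM\rangle=\langle M\rangle$. The same
argument on the right, with $\calR$, gives
$\langle MW\rangle=\langle M\rangle$.
\end{proof}

\subsection{From matrix equivalence to moves}
Let $D$ denote the diagonal matrix, of whatever size is needed, which changes
the sign of the first row over each hot element. Since $D$ normalizes $\SLP$,
the relation $M\approx M'$ implies $DM\approx DM'$.

\begin{lemma}\label{expand}
Let $E$ be a graph over $\calP$.
\begin{enumerate}[(i)]
\item For each hot $i$ there is a graph $E'\Meq E$ over $\calP$ with
$\Bsf_{E'}\approx\Bsf_E\oplus(-1)$, the new index lying over $i$.
\item $E\in\langle D\Bsf_E\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hot diagonal blocks have no zero column, so after at most one row addition in
each hot component, its first vertex has at least two loops. By \eqref{legal}
and Proposition~\ref{coset}(iii), this affects neither claim.

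Let $u$ be the first vertex over a hot $i$ and let $b$ be row $u$ of
$\Bsf_E$, so that $b\geq e_u$. Subdivide one loop at $u$ by a new vertex $z$.
Then add row $u$ to row $z$ twice, as Lemma~\ref{add}(i) permits. With the
new column written last, rows $u$ and $z$ are successively
\[
\begin{pmatrix}b-e_u&1\\ e_u&-1\end{pmatrix},\qquad
\begin{pmatrix}b-e_u&1\\ b&0\end{pmatrix},\qquad
\begin{pmatrix}b-e_u&1\\ 2b-e_u&1\end{pmatrix},
\]
and the other rows are extended by zero. The last matrix belongs to a graph
$E'\Meq E$ over $\calP$. Adding row $z$ to row $u$ and column $z$ to column
$u$ in the first matrix gives $\Bsf_E\oplus(-1)$. This proves (i).

The last matrix also arises from
$\left(\begin{smallmatrix}-b&0\\0&1\end{smallmatrix}\right)$ by adding
multiples of column $z$ to other columns, so that row $z$ becomes
$(2b-e_u,1)$, and then adding row $z$ to row $u$. Hence if we perform the
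construction once at every hot $i$, with $z=z_i$, the matrix of the resulting
graph lies in $\calL(D\Bsf_E)^+\calR$. This proves (ii).
\end{proof}

\begin{theorem}\label{matrixtomoves}
Let $E$ and $F$ be graphs over $\calP$, and suppose that
\[
U\bigl(\Bsf_E\oplus(-I)\bigr)V=\Bsf_F\oplus(-I)
\]
with $U,V\in\GLP$, where the two identity matrices lie over hot elements and
may be empty or of different sizes. Then $E\Ceq F$. If $U,V\in\SLP$, then
$E\Meq F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{expand}(i) we may assume that $U\Bsf_EV=\Bsf_F$. If
$U,V\in\SLP$, then $\langle D\Bsf_E\rangle=\langle D\Bsf_F\rangle$ by
Proposition~\ref{coset}(iii), so $E\Meq F$ by Lemma~\ref{expand}(ii).

In general, for each hot $i$ choose $C_i\in\{-I_2,J\}$ and
$V_i\in\operatorname{GL}(2,\Z)$ with
\[
\det C_i=\det U\{i\}\det V\{i\},\qquad\det V_i=\det V\{i\},
\]
and put $U_i=-C_iV_i^{-1}$. Then $\det U_i=\det U\{i\}$ and
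$U_i(-I_2)V_i=C_i$. So $U\oplus\bigoplus_iU_i$ and $V\oplus\bigoplus_iV_i$
lie in $\SLP$ and show that
\[
\Bsf_E\oplus\bigoplus_i(-I_2)\approx\Bsf_F\oplus\bigoplus_iC_i.
\]
By Lemma~\ref{expand}(i) and \eqref{splicematrix}, the two sides are, up to
$\approx$, the matrices of graphs $E'\Meq E$ and $F'\Ceq F$ over $\calP$. By
the first case, $E'\Meq F'$.
\end{proof}

\section{Classifying \texorpdfstring{$C^*$}{C*}-algebras}\label{classalg}

\subsection{From \texorpdfstring{$K$}{K}-theory to matrix equivalence}
In this subsection $E$ and $F$ are graphs over $\calP$, $B=\Bsf_E$ and
$B'=\Bsf_F$, and the $K$-groups of $F$ are marked by a prime. An isomorphism
of the invariants consists of maps $\alpha_{<i}$, $\alpha_{\leq i}$,
$\alpha_i$ on the $K_0$-groups of Section~\ref{dictionary} and maps $\beta_i$
on the groups $K_1(i)$.

\begin{lemma}\label{chain}
Given an isomorphism of the invariants, there are $\calP$-matrices $\Phi_0$
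and $\Phi_1$ with $B\Phi_0=\Phi_1B'$, such that $\Phi_0\{i\}$ induces
$\alpha_i$ and $\Phi_1\{i\}$ restricts to $\beta_i$ for every $i$.
\end{lemma}

\begin{proof}
Following a chain of covering relations, we see that the $\alpha$'s commute
with $K_0({\leq}j)\to K_0({<}i)$ for all $j<i$. For a vertex $v$ over $j$,
let $e_v\Phi_0$ be any vector supported over $\{{\leq}j\}$ which represents
$\alpha_{\leq j}[e_v]$. Then $\Phi_0$ is a $\calP$-matrix, and checking on
the generators $[e_v]$ shows that it induces all of $\alpha_{<i}$,
$\alpha_{\leq i}$ and $\alpha_i$.

Fix $i$. The image of $B\{i\}$ is free, so a basis of $\ker B\{i\}$ extends
to a basis of the domain of $B\{i\}$. For each vector $x$ of this basis we
define $x\Phi_1$, supported over $\{{\leq}i\}$, so that
$x\Phi_1B'=xB\Phi_0$.

If $x\notin\ker B\{i\}$, we use that $[xB\Phi_0]=\alpha_{\leq i}[xB]=0$ in
$K_0'({\leq}i)$. Thus $xB\Phi_0=yB'$ for some $y$ supported over
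$\{{\leq}i\}$, and we put $x\Phi_1=y$.

If $x\in\ker B\{i\}$, compatibility with the index maps gives
$[xB\Phi_0]=\alpha_{<i}[xB]=[\beta_i(x)B']$ in $K_0'({<}i)$. Thus
$xB\Phi_0=(\beta_i(x)+y)B'$ for some $y$ supported over $\{{<}i\}$, and we
put $x\Phi_1=\beta_i(x)+y$.
\end{proof}

\begin{lemma}\label{fitting}
Let $\Phi_0$ and $\Phi_1$ be $\calP$-matrices with $B\Phi_0=\Phi_1B'$.
Suppose that their diagonal blocks induce isomorphisms
$\cok B\{i\}\to\cok B'\{i\}$ and $\ker B\{i\}\to\ker B'\{i\}$ for all $i$,
and are identity matrices for cold $i$. Then
$U(B\oplus(-I))V=B'\oplus(-I)$ for some $U,V\in\GLP$ and identity matrices
lying over hot elements.
\end{lemma}

\begin{proof}
Let $Q$ be the matrix of zeros and ones such that $QB'$ consists of the rows
of $B'$ over hot elements, and put
\[
\widetilde B=\begin{pmatrix}B&0\\0&-I\end{pmatrix},\qquad
\Psi_1=\begin{pmatrix}\Phi_1\\Q\end{pmatrix},\qquad
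\Psi_0=\begin{pmatrix}\Phi_0\\-QB'\end{pmatrix}.
\]
Then $\widetilde B\Psi_0=\Psi_1B'$, and the diagonal blocks still induce
isomorphisms of kernels and cokernels. Each $\Psi_1\{i\}$ is now surjective.
So is each $\Psi_0\{i\}$, because its image contains that of $B'\{i\}$ and
maps onto $\cok B'\{i\}$.

A surjection of free abelian groups splits, so by appending columns to the
diagonal blocks (and zeros elsewhere) we may complete $\Psi_1$ and $\Psi_0$
to invertible $\calP$-matrices $W=(\Psi_1\mid *)$ and $V=(\Psi_0\mid *)$.
Nothing is appended over cold elements, so $W,V\in\GLP$. As
$W^{-1}\widetilde B\Psi_0=W^{-1}\Psi_1B'
=\left(\begin{smallmatrix}B'\\0\end{smallmatrix}\right)$, we have
\[
W^{-1}\widetilde BV=\begin{pmatrix}B'&N\\0&C\end{pmatrix}
\]
for some $\calP$-matrices $N$ and $C$. In these coordinates, $\Psi_1$ and
$\Psi_0$ are the projections onto the first summands, and $C$ is the induced
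map between their kernels. By the snake lemma each $C\{i\}$ has trivial
kernel and cokernel, so $C$ is an invertible $\calP$-matrix. Now take
\[
U=\begin{pmatrix}I&-NC^{-1}\\0&-C^{-1}\end{pmatrix}W^{-1}.\qedhere
\]
\end{proof}

\subsection{The Cuntz splice}
Let $G_1$ be the graph with vertices $u_1,u_2$, one loop at each, and one
edge in each direction between them, so that $C^*(G_1)\cong\Otwo$. Let $G_2$
be its Cuntz splice at $u_1$, with new vertices $u_3,u_4$. The algebra
$C^*(G_2)$ is usually called $\mathcal{O}_{2_-}$.

\begin{fact}\label{otwo}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(\cite{Cun81})} The algebra $\Otwo$ is simple, and all its
nonzero projections are equivalent.
\item \textup{(\cite[Lemma~6.4]{Ror})} $\mathcal{O}_{2_-}\cong\Otwo$.
\item \textup{(\cite{Voi})} Let $\rho_1,\rho_2$ be faithful unital
representations of a separable unital $C^*$-algebra on separable Hilbert
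spaces, whose images contain no nonzero compact operator. Then there is a
unitary $w$ such that $w\rho_1(a)w^*-\rho_2(a)$ is compact for all $a$.
\end{enumerate}
\end{fact}

For $k=1,2$, add to $G_k$ a sink $t$ and one edge $u_1\to t$. Let $T_k$ be
the $C^*$-algebra of the resulting graph, and write $P_k=p_{u_1}$ and
$Q_k=p_t$.

\begin{lemma}\label{gadget}
There is an isomorphism $\theta\colon T_1\to T_2$ such that $\theta(P_1)$ is
equivalent to $P_2$ and $\theta(Q_1)$ is equivalent to $Q_2$.
\end{lemma}

\begin{proof}
Represent $T_k$ on $\ell^2$ of the set of paths ending at $t$. This is
faithful by the Cuntz-Krieger uniqueness theorem, since every cycle has an
exit and every vertex leads to $t$. The projection $Q_k$ has rank one and
generates the ideal $\K$ of compact operators, and
$T_k/\K\cong C^*(G_k)\cong\Otwo$. The group $K_0(T_k)$ is generated by the
vertices, with relations
\begin{align*}
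u_2+t=u_1&=0&&(k=1),\\
u_2+u_3+t=u_1=u_1+u_4=u_3&=0&&(k=2).
\end{align*}
In both cases $[Q_k]$ has infinite order and $[P_k]=[1]=0$.

We claim that if $e,f$ are projections in $M_n(T_k)$ with $[e]=[f]$ in
$K_0(T_k)$, then any partial isometry between their images in $M_n(\Otwo)$
lifts to a partial isometry from $e$ to $f$. Indeed, a lift $x=fxe$ is
Fredholm from the range of $e$ to the range of $f$, and its polar
decomposition shows that $[e]-[f]=\operatorname{index}(x)[Q_k]$. So the index
is zero. After a finite rank perturbation $x$ is invertible between the two
ranges, and its polar part is the required lift.

Apply the claim to $e=1\oplus1$, $f=1\oplus0$ and
$\left(\begin{smallmatrix}s_1&s_2\\0&0\end{smallmatrix}\right)$, where
$s_1,s_2$ are the generating isometries of $\Otwo$. We obtain a unital
splitting $\rho_k\colon\Otwo\to T_k$, so that $T_k=\rho_k(\Otwo)+\K$. By
Fact~\ref{otwo}(iii), some unitary conjugates $T_1$ onto $T_2$. Let $\theta$
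be this conjugation. Then $\theta(Q_1)$ and $Q_2$ both have rank one. The
projections $\theta(P_1)$ and $P_2$ have class zero and nonzero images in
$\Otwo$, so they are equivalent by Fact~\ref{otwo}(i) and the claim.
\end{proof}

\begin{proposition}\label{splice}
Let $E_1$ be the Cuntz splice of a finite graph $E$ at $v$. Then
$C^*(E_1)\otimes\K\cong C^*(E)\otimes\K$.
\end{proposition}

\begin{proof}
Let $E_2$ be the Cuntz splice of $E_1$ at $u_1$, and let $E_k'$ arise from
$E_k$ by subdividing the edge $u_1\to v$ with a vertex $t$. Write $x$ and $y$
for the partial isometries of the edges $v\to u_1$ and $t\to v$. Sorting the
relations, we see that $C^*(E_k')$ is the universal $C^*$-algebra generated
by a homomorphic image of $T_k$, mutually orthogonal projections $p_w$
($w\in E^0$) orthogonal to it, and partial isometries $s_e$ ($e\in E^1$),
$x$ and $y$, subject to
\[
x^*x=P_k,\qquad yy^*=Q_k,\qquad y^*y=p_v
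\]
and the relations of $E$, with $xx^*$ added to the sum at $v$. Identify $T_1$
with $T_2$ by Lemma~\ref{gadget}, and choose $a,c\in T_2$ with $aa^*=P_1$,
$a^*a=P_2$, $c^*c=Q_1$ and $cc^*=Q_2$. The invertible substitution
$(x,y)\mapsto(xa,cy)$ carries the relations for $k=1$ to those for $k=2$.
Hence $C^*(E_1')\cong C^*(E_2')$.

By Fact~\ref{moves}, it remains to show that $E_2\Meq E$. Collapse regular
vertices of $E$ without loops, other than $v$, as long as possible. If $v$
then has no loop, take a shortest cycle $v\to w_1\to\dots\to w_n\to v$ and
add rows $w_1,\dots,w_n$ to row $v$ by Lemma~\ref{add}(i). The result is
looped, and $v$ still lies in a hot component. The same operations are
allowed in $E_2$ and leave the attached part untouched, so we may assume that
$E$ is looped. Then \eqref{splicematrix} and $\det(J\oplus J)=1$ give
\[
\Bsf_{E_2}\approx\Bsf_E\oplus J\oplus J\approx\Bsf_E\oplus(-I_4),
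\]
and $E_2\Meq E$ by Theorem~\ref{matrixtomoves}.
\end{proof}

\subsection{The classification result}

\begin{theorem}[{\cite[Theorem~6.1]{ERRS}}]\label{main}
For finite graphs $E$ and $F$, each of the following statements implies the
next.
\begin{enumerate}[(1)]
\item $E\Ceq F$.
\item $C^*(E)\otimes\K\cong C^*(F)\otimes\K$.
\item For some homeomorphism identifying $X=\Prime(C^*(E))$ with
$\Prime(C^*(F))$, we have $\FK(X;C^*(E))\cong\FK(X;C^*(F))$.
\end{enumerate}
If $E$ and $F$ satisfy Condition (H), the three statements are equivalent.
\end{theorem}

\begin{proof}
(1)$\Longrightarrow$(2) is Fact~\ref{moves} together with
Proposition~\ref{splice}.

(2)$\Longrightarrow$(3): By Fact~\ref{structure}(i) and (ii), an ideal $\J$
is gauge invariant if and only if $\J\otimes\K$ is generated by projections.
A stable isomorphism therefore matches the gauge invariant ideals. It thus
induces a homeomorphism of the prime spaces and compatible isomorphisms of
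all the stabilized subquotients, and (3) follows by naturality of $K$-theory.

(3)$\Longrightarrow$(1) under Condition (H): Collapsing preserves (H), and it
preserves (3) by the implications just proved. So we may assume that $E$ and
$F$ are looped. By Section~\ref{dictionary}, the homeomorphism is an
isomorphism $\Gamma_E\cong\Gamma_F$ of labelled posets, and we regard both
graphs as graphs over the same $\calP$.

For cold $i$, the map $\alpha_i$ is an order automorphism of $\Z$, so
$\alpha_i=1$. For minimal $i$, the map $\beta_i$ is subject to no
compatibility condition, so for minimal cyclic $i$ we may replace it by $1$.
Now choose $\Phi_0$ and $\Phi_1$ by Lemma~\ref{chain}. Then $\Phi_0\{i\}=1$
for all cold $i$, and $\Phi_1\{i\}=\beta_i=\pm1$ for cyclic $i$. A cyclic $i$
which is not minimal covers a cold $j$ by (H). Applying \eqref{cover} to both
sides of $\Bsf_E\Phi_0=\Phi_1\Bsf_F$ gives
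\[
\Bsf_E\{i,j\}=\beta_i\,\Bsf_F\{i,j\}.
\]
Both matrix entries are positive, so $\beta_i=1$ in this case too. Thus
Lemma~\ref{fitting} applies, and Theorem~\ref{matrixtomoves} gives
$E\Ceq F$.
\end{proof}

\begin{remark}
Condition (H) holds when there are no cyclic components and when there are no
hot ones, which are the real rank zero and type I cases of \cite{ERRS}. It
was used only to determine the signs $\beta_i$. The examples in \cite{ERRS}
show that it cannot be dropped.
\end{remark}

\end{document}
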